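\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{{\it Proof:~}}{\hfill$\square$\par\medskip}
\newcommand{\Chi}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exactness and optimal order of the Legendre LMI hierarchy for a string equation coupled with an ordinary differential system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
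Barreau, Seuret, Gouaisbaut and Baudouin gave a hierarchy of linear matrix inequalities (LMIs) that are sufficient for the stability of a linear system in feedback with a damped string. We prove that these conditions, unchanged, are also necessary, and that they hold from an explicit order on. This order is linear in the bandwidth and sub-logarithmic in the resonance peak. A family of strings shows that it is optimal up to a universal factor. Near a regular oscillatory point of the stability boundary, the least feasible order is located among four consecutive integers by the error term of the Pad\'e approximant of the delay. The results extend to any loop made of an ODE and a transport equation with a stable boundary reflection, which includes retarded and neutral systems with one delay.
\end{abstract}

\section{Introduction}

This paper addresses the converse Lyapunov problem for an ordinary differential equation (ODE) coupled with a damped string. In \cite{BSGB}, a sequence of LMIs indexed by an order $N$ is attached to this system. It is obtained from the projections of the Riemann coordinates on Legendre polynomials and from Bessel's inequality, a technique also used for delay systems \cite{SG} and transport equations \cite{SBS}. The main theorem of \cite{BSGB} states that feasibility at some order implies exponential stability. The examples given there suggest that the certified regions tend to the true stability region, which is known from the characteristic equation \cite{BGSS}, but no converse is proved.

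The closest converse result is due to Bajodek, Seuret and Gouaisbaut \cite{BSG}. They show that a stable \emph{retarded} system with one delay satisfies the Legendre LMIs at a large enough order. Their proof approximates the complete Lyapunov--Krasovskii functional, in the spirit of \cite{PB}, and uses a relaxed positivity condition on the Lyapunov variable. Their estimate of the order comes from error bounds that decay like $N^{-1/2}$, with constants that are exponential in the product of the delay and the size of the matrices. The string is not covered, since its reflections make it a system of neutral type. Another line of work tests the sign of a matrix built from the delay Lyapunov matrix, for retarded \cite{BGS} and neutral \cite{PBM} systems. Those tests already have orders governed by supergeometric convergence, but they give no information on the feasibility of the LMIs of \cite{BSGB}. We are not aware of any earlier lower bound on the order that these LMIs require.

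In the present paper, the LMIs of \cite{BSGB} are shown to be necessary and sufficient. Let $\beta$ be the bandwidth of the loop and $\ell$ the logarithm of its resonance peak, both defined in \eqref{eq:constants}. Every stable system is certified at the order
\begin{equation}\label{eq:Nstar}
N^*=2\left\lceil 12\beta+\frac{2\ell}{\ln(e+\ell/\beta)}\right\rceil
\end{equation}
(Theorem~\ref{th:converse}), and this formula is optimal up to a universal factor (Theorem~\ref{th:optimal}). Near a regular oscillatory point of the stability boundary, the least order is determined up to three units. It is equivalent to $\ln(1/\mu)/(2\ln\ln(1/\mu))$ as the decay rate $\mu$ tends to zero (Theorem~\ref{th:sharp}). In particular, no fixed order is exact.

The proofs do not use the complete functional. As in \cite{BScGS}, the projections are seen as a finite-dimensional filter driven by the boundary values, and the Lyapunov variable is a required supply in the sense of Willems \cite{W}. The relation between Legendre projections and Pad\'e approximants is known as well \cite{Insight,Scholl}. The main tool introduced here is a causal formula that recovers, from the projections, the amount by which the boundary values fail to be an exact delay of each other.

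Section~II recalls the LMIs and reduces the string to a transport loop. Section~III proves the converse theorem, and Section~IV refines it near the stability boundary. Section~V treats two classes of examples, one of which proves optimality. Section~VI concludes.

\textbf{Notations:} $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the norm of $L^2=L^2(0,1)$ or the spectral norm of a matrix. We write $j^2=-1$ and $\overline{\mathbb C}_+=\{s:\Re s\geq0\}$. Quadratic forms are extended to complex vectors as Hermitian forms. The Legendre polynomials on $[0,1]$ are $\Le_k=\frac1{k!}\frac{d^k}{dx^k}(x^2-x)^k$. They are orthogonal, with $\|\Le_k\|^2=1/(2k+1)$, $\Le_k(1)=1$ and $\Le_k(0)=(-1)^k$. Finally,
\begin{equation}\label{eq:E}
E_k(\omega)=\frac{(k!)^2\,\omega^{2k+1}}{(2k)!\,(2k+1)!},\qquad\text{so that}\qquad
\frac{E_{k+1}(\omega)}{E_k(\omega)}=\frac{\omega^2}{4(2k+1)(2k+3)}.
\end{equation}
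For $\omega>0$, this is the modulus of the leading error term of the $(k,k)$ Pad\'e approximant of $e^{-j\omega}$.

\section{Problem Statement}

Let $c>0$, $c_0>0$, $A\in\R^{n\times n}$ and $B,K^\top\in\R^n$. The system of \cite{BSGB} is
\begin{equation}\label{eq:string}
\dot X=AX+Bu(1,t),\qquad u_{tt}=c^2u_{xx},\qquad u(0,t)=KX,\qquad u_x(1,t)=-c_0u_t(1,t),
\end{equation}
with $x\in(0,1)$. Its state $(X,u,u_t)$ belongs to $\mathcal H=\{(X,u,v)\in\R^n\times H^1\times L^2: u(0)=KX\}$. Solutions are limits in $\mathcal H$ of classical ones, and exponential stability refers to the norm of $\mathcal H$.

\subsection{The LMI conditions}

The Riemann coordinates of \cite{BSGB} are $\chi_1(x)=(u_t+cu_x)(x)$ and $\chi_2(x)=(u_t-cu_x)(1-x)$. They satisfy $\chi_t=c\chi_x$. For a given $N$, set
\begin{equation}\label{eq:proj}
p=\chi(1),\qquad q=\chi(0),\qquad \Chi_k=\int_0^1\chi\Le_k,\qquad \phi=\sum_{k=0}^N(2k+1)\Chi_k\Le_k ,
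\end{equation}
so that $\|\phi\|^2=\sum_{k\leq N}(2k+1)|\Chi_k|^2$. With $\alpha=\frac{1-cc_0}{1+cc_0}\in(-1,1)$ and $\tilde B=\frac1{2c}B\,[1\ \ {-1}]$, one has
\begin{equation}\label{eq:stringproj}
\dot X=(A+BK)X+\tilde B\Chi_0,\qquad
p=\begin{bmatrix}\alpha q_2\\ 2K\dot X-q_1\end{bmatrix},\qquad
\dot\Chi_k=c\Big(p-(-1)^kq-\int_0^1\Le_k'\phi\Big).
\end{equation}
These formulas define $p$ and the derivative of $X_N=(X,\Chi_0,\dots,\Chi_N)$ as linear functions of a free vector $(X_N,q)$. Define
\begin{equation}\label{eq:w}
w=q^\top Sq-p^\top(S+R)p+\sum_{k=0}^N(2k+1)\Chi_k^\top R\Chi_k .
\end{equation}
The condition of \cite[Theorem~2]{BSGB} is the existence of $P_N,S,R\succ0$ such that
\begin{equation}\label{eq:LMIstring}
2X_N^\top P_N\dot X_N-c\,w<0\qquad\text{for all }(X_N,q)\neq0 .
\end{equation}
In \cite{BSGB}, the matrix $\Psi_N$ of this form is written with $(u_t(1),cu_x(0))=(q_2/(1+cc_0),\,q_1-K\dot X)$ in place of $q$, which is a congruence.

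\subsection{A class of transport loops}

The analysis is carried out for the more general system
\begin{equation}\label{eq:loop}
\dot Y=\bA Y+\bB\chi(0,t),\qquad \chi_t=\chi_x,\qquad \chi(1,t)=\bC Y+\bD\chi(0,t),
\end{equation}
where $Y\in\R^n$, $\chi\in\R^m$, and all the eigenvalues of $\bD$ have modulus less than $1$. We keep the notation \eqref{eq:proj}. Since $\chi(x,t)=p(t+x-1)$, the method of steps gives a unique solution for every initial state in $\R^n\times L^2$, with $p$ and $q$ locally square integrable. Stability refers to the norm of that space.

The vector $Y_N=(Y,\Chi_0,\dots,\Chi_N)$ obeys the \emph{projected system}
\begin{equation}\label{eq:projected}
\dot Y=\bA Y+\bB q,\qquad p=\bC Y+\bD q,\qquad \dot\Chi_k=p-(-1)^kq-\int_0^1\Le_k'\phi\quad(0\leq k\leq N).
\end{equation}
We regard \eqref{eq:projected} as a finite-dimensional system with a free input $q$, and write $\xi=(Y_N,q)$ and $|\xi|^2=|Y|^2+\|\phi\|^2+|q|^2$. The \emph{LMI of order $N$} asks for $P_N,S,R\succ0$ such that
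\begin{equation}\label{eq:LMI}
2Y_N^\top P_N\dot Y_N-w<0\qquad\text{for all }\xi\neq0 .
\end{equation}
As noted in \cite{BSGB}, feasibility at order $N$ implies feasibility at order $N+1$. Indeed, the inequality remains strict with $\operatorname{diag}(P_N,0)$, because $w$ gains a positive definite term in $\Chi_{N+1}$, and the zero block can then be replaced by $\eps I$. The least feasible order is denoted by $N_{\min}$.

A linear change of the coordinates of $\chi$ affects neither stability nor feasibility. We therefore assume that
\[
\|\bD\|\leq\theta<1,\qquad\text{and we set}\qquad\kappa=1-\theta .
\]
Convexity gives $|p|^2\leq\theta|q|^2+|\bC Y|^2/\kappa$. Hence
\begin{equation}\label{eq:pointwise}
w\geq\kappa^2|q|^2+\kappa\|\phi\|^2-\frac2\kappa|\bC Y|^2\qquad\text{when }S=I,\ R=\kappa I .
\end{equation}

The characteristic function is $\Delta(s)=\Pi(s,e^{-s})$, where
\begin{equation}\label{eq:Pi}
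\Pi(s,z)=\det\begin{bmatrix}sI-\bA&-z\bB\\-\bC&I-z\bD\end{bmatrix}.
\end{equation}
From now on $z=e^{-s}$. For $s\in\overline{\mathbb C}_+$ with $\Delta(s)\neq0$, let
\[
\F(s)=\big(sI-\bA-z\bB(I-z\bD)^{-1}\bC\big)^{-1}\bB(I-z\bD)^{-1}.
\]
If $sY=\bA Y+\bB q$ and $p=\bC Y+\bD q$, then the \emph{defect} $\delta=q-zp$ determines $Y$ and $q$:
\begin{equation}\label{eq:closed}
Y=\F(s)\delta,\qquad q=(I-z\bD)^{-1}(z\bC Y+\delta).
\end{equation}
When $\Delta$ has no imaginary zero, the constants in \eqref{eq:Nstar} are
\begin{equation}\label{eq:constants}
\beta=\|\bA\|+\frac{\|\bB\|\|\bC\|}{\kappa^2},\qquad \M=\sup_{\omega\in\R}\|\bC\F(j\omega)\|,\qquad \ell=\ln\Big(1+\frac{\M}{\kappa}\Big).
\end{equation}
Here $\beta>0$, since $\beta=0$ would give $\Delta(0)=0$. The bound $\|(I-z\bD)^{-1}\|\leq1/\kappa$ shows that
\begin{equation}\label{eq:high}
\Delta(s)\neq0\quad\text{and}\quad\|\F(s)\|\leq\frac{\|\bB\|}{\kappa(|s|-\beta)}\qquad\text{for }s\in\overline{\mathbb C}_+,\ |s|>\beta .
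\end{equation}

\subsection{Reduction of the string}

The string corresponds to the data
\begin{equation}\label{eq:data}
\bA=\frac Ac,\qquad \bB=\frac{1+\alpha}{2c}B\,[0\ \ 1],\qquad \bC=\begin{bmatrix}0\\2K\end{bmatrix},\qquad \bD=\begin{bmatrix}0&\alpha\\-1&0\end{bmatrix}.
\end{equation}
For these data, $\Delta(s)=(1+\alpha z^2)\det\big(sI-(A+W BK)/c\big)$ with $W=(1+\alpha)z/(1+\alpha z^2)$. Choose $\theta\in(0,1)$ with $\theta^2\geq|\alpha|$. Replacing $\chi_2$ by $\theta\chi_2$ gives $\|\bD\|=\theta$, and in these coordinates
\begin{equation}\label{eq:stringconst}
\beta=\frac1c\Big(\|A\|+\frac{(1+\alpha)\|B\|\|K\|}{\kappa^2}\Big),\qquad
\M=\sqrt{1+\theta^2}\,\sup_{\omega}|\mathcal T(j\omega)|,
\end{equation}
where $\mathcal T(s)=WK(csI-A-WBK)^{-1}B$ is the complementary sensitivity function of the loop.

\begin{proposition}\label{prop:reduction}
If $A+BK$ is nonsingular, then \eqref{eq:string} is exponentially stable if and only if \eqref{eq:loop} with the data \eqref{eq:data} is, and \eqref{eq:LMIstring} is feasible at order $N$ if and only if \eqref{eq:LMI} is. If $A+BK$ is singular, then \eqref{eq:string} is not exponentially stable, \eqref{eq:LMIstring} is infeasible at every order, and $\Delta(0)=0$.
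\end{proposition}

\begin{proof}
Suppose that $(A+BK)X=0$ with $X\neq0$. Then $(X,KX,0)$ is a nonzero equilibrium, and the form \eqref{eq:LMIstring} vanishes at $(X,0,\dots,0)$. Moreover $\Delta(0)=0$, because $W=1$ at $s=0$.

Now let $A+BK$ be nonsingular, and put $Y=(A+BK)X+\tilde B\Chi_0$. If $p=\bC Y+\bD q$ and $\dot\Chi_0=c(p-q)$, then
\[
\tilde B\dot\Chi_0=\tfrac12B(p_1-p_2-q_1+q_2)=\tfrac{1+\alpha}2Bq_2-BKY .
\]
Thus $\dot X=Y$ is equivalent to $\dot Y=AY+\frac{1+\alpha}2Bq_2$. The invertible map $X_N\mapsto Y_N$ and the time change $t\mapsto ct$ therefore turn \eqref{eq:LMIstring} into \eqref{eq:LMI}, and they preserve $P_N\succ0$.

The map $(X,u,v)\mapsto(Y,\chi)$ is an isomorphism from $\mathcal H$ onto $\R^n\times L^2$. Its inverse is given by $X=(A+BK)^{-1}(Y-\tilde B\Chi_0)$ and
\[
v(x)=\frac{\chi_1(x)+\chi_2(1-x)}2,\qquad u(x)=KX+\int_0^x\frac{\chi_1(y)-\chi_2(1-y)}{2c}\,dy .
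\]
By the computation above, it sends classical solutions of \eqref{eq:string} to solutions of \eqref{eq:loop}, up to the time change. Conversely, a classical solution of \eqref{eq:loop} gives $\dot X=Y$ and $u_t=KY+v-v(0)=v$, since $v(0)=(q_1+p_2)/2=KY$. The other equations of \eqref{eq:string} follow by substitution. Density extends the correspondence to all solutions.
\end{proof}

\section{A Converse Theorem with an Explicit Order}

\subsection{Preliminaries}

The first lemma reduces the LMI, including the constraint $P_N\succ0$, to an inequality on trajectories.

\begin{lemma}\label{lem:storage}
Assume that $\Delta$ has no zero in $\overline{\mathbb C}_+$, and fix $S,R\succ0$. Suppose that there is $\eps>0$ such that every trajectory of \eqref{eq:projected} with $Y_N(0)=0$ satisfies
\begin{equation}\label{eq:hard}
\int_0^T\big(w-\eps|\xi|^2\big)\,dt\geq0\qquad\text{for all }T>0 .
\end{equation}
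Then \eqref{eq:LMI} holds for some $P_N\succ0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the reachable subspace of \eqref{eq:projected}. For $y\in\mathcal E$, let $Q(y)$ be the infimum of $\int_{-\infty}^0(w-\eps|\xi|^2)\,dt$ over the trajectories that vanish near $-\infty$ and satisfy $Y_N(0)=y$. By \eqref{eq:hard}, this integral is a nonnegative quadratic form on a vector space of trajectories. So $\sqrt Q$ is the quotient of a Hilbertian seminorm, and $Q$ is a nonnegative quadratic form on $\mathcal E$. Concatenating trajectories and differentiating gives $\dot Q\leq w-\eps|\xi|^2$ whenever $Y_N\in\mathcal E$. Extend $Q$ to a nonnegative quadratic form on the whole state space.

Let $\lambda$ be an uncontrollable eigenvalue. There is then a nonzero complex functional $\Lambda=v^\top Y+\int_0^1f^\top\phi$, with $f$ a vector polynomial of degree at most $N$, such that $\dot\Lambda=\lambda\Lambda$ for all $\xi$. Identifying the terms in $\phi$, $Y$ and $q$ yields
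\[
f'=-\lambda f,\qquad v^\top\bA+f(1)^\top\bC=\lambda v^\top,\qquad v^\top\bB+f(1)^\top\bD=f(0)^\top .
\]
Hence $f(1)=e^{-\lambda}f(0)$, and $(v^\top,f(1)^\top)$ is a nonzero left null vector of the matrix in \eqref{eq:Pi} at $(\lambda,e^{-\lambda})$. Thus $\Delta(\lambda)=0$ and $\Re\lambda<0$.

The dynamics modulo $\mathcal E$ is therefore autonomous and Hurwitz. So there is a quadratic form $Q'\geq0$ with $\dot Q'=-\operatorname{dist}(Y_N,\mathcal E)^2$. By Finsler's lemma, $\dot Q+\rho\dot Q'-w$ is negative definite for large $\rho$. Take for $P_N$ the matrix of $Q+\rho Q'$ plus a small positive multiple of the identity.
\end{proof}

The frequency response of the projections is expressed through the functions
\[
a_k(s)=\int_0^1e^{s(x-1)}\Le_k(x)\,dx,\qquad h_k(s)=(-1)^{k+1}\sum_{l=0}^k\frac{(k+l)!}{l!\,(k-l)!}\,s^{-l-1}.
\]

\begin{lemma}\label{lem:response}
Let $s\neq0$, $p,q\in\mathbb C^m$ and $\delta=q-zp$. The equations $s\Chi_k=p-(-1)^kq-\int_0^1\Le_k'\phi$, $0\leq k\leq N$, have the unique solution
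\begin{equation}\label{eq:response}
\Chi_k=a_k(s)p+h_k(s)\delta=(-1)^kh_k(-s)p+h_k(s)q .
\end{equation}
It satisfies
\begin{equation}\label{eq:wronskian}
2\delta=(-1)^ks^2\big(a_k\Chi_{k-1}-a_{k-1}\Chi_k\big),\qquad 1\leq k\leq N .
\end{equation}
For $s=j\omega$ with $\omega>0$, one has
\begin{equation}\label{eq:expand}
\|\phi\|^2=(1-\tau_N^2)|p|^2+2\Re(\nu_N\,p^*\delta)+M_N^2|\delta|^2,
\end{equation}
where $\tau_N^2=\sum_{k>N}(2k+1)|a_k|^2\leq1$, $\nu_N=\sum_{k\leq N}(2k+1)\bar a_kh_k$ and $M_N^2=\sum_{k\leq N}(2k+1)|h_k|^2$. With $E_k=E_k(\omega)$,
\begin{gather}
\tfrac12e^{-\omega}E_{N+1}\leq\omega\tau_N^2\leq E_{N+1},\qquad
\omega|\nu_N|\leq(N+1)e^{\omega/2},\qquad
1\leq\omega E_NM_N^2\leq(N+1)e^{\omega},\label{eq:estimates}\\
\omega^2|h_k|^2\leq\sqrt3\qquad\text{if }4k(k+1)\leq\tfrac23\omega^2.\label{eq:hhigh}
\end{gather}
\end{lemma}

The computations are deferred to the appendix. Each identity \eqref{eq:wronskian} recovers the defect from two projections. Averaging these identities reduces the gain at high frequency, which is what makes $N^*$ linear in $\beta$.

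\begin{lemma}\label{lem:defect}
Let $L$ be an integer with $1\leq L\leq N/2$. There are entire functions $r_L,\dots,r_{2L}$ such that $r_k(s)/(1+s)$ is bounded on $\overline{\mathbb C}_+$ and, in the setting of Lemma~\ref{lem:response}, $\delta=\sum_{k=L}^{2L}r_k(s)\Chi_k$. They satisfy
\begin{equation}\label{eq:rho}
\rho_L(\omega):=\bigg(\sum_{k=L}^{2L}\frac{|r_k(j\omega)|^2}{2k+1}\bigg)^{1/2}\leq\frac{3|\omega|}{L}\min\bigg\{1,\Big(\frac{e|\omega|}{4L}\Big)^L\bigg\}.
\end{equation}
In particular, $|\delta|\leq\rho_L(\omega)\|\phi\|$ for $s=j\omega$.
\end{lemma}

\begin{proof}
Define the $r_k$ by averaging \eqref{eq:wronskian} over $k=L+1,\dots,2L$. By \eqref{eq:response}, $a_k(s)=(-1)^kh_k(-s)+zh_k(s)$. This is $O(1/|s|)$ at infinity in $\overline{\mathbb C}_+$, so $r_k(s)/(1+s)$ is bounded there. By symmetry, take $\omega>0$. Minkowski's inequality gives
\[
\rho_L(\omega)\leq\frac{\omega^2}{L\sqrt{2L+1}}\bigg(\sum_{k=L}^{2L}|a_k(j\omega)|^2\bigg)^{1/2}.
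\]
If $\omega\leq6L$, the right-hand side is at most $\omega^2\tau_{L-1}/(L(2L+1))\leq3\omega\tau_{L-1}/L$. We have $\tau_{L-1}\leq1$. Moreover, \eqref{eq:estimates} and the inequalities $\binom{2L}L\geq4^L/(2\sqrt L)$ and $L!\geq\sqrt{2\pi}(L/e)^L$ give
\[
\tau_{L-1}^2\leq\frac{E_L}{\omega}\leq\frac{2(\omega/4)^{2L}}{(L!)^2}\leq\Big(\frac{e\omega}{4L}\Big)^{2L}.
\]
If $\omega\geq6L$, the minimum in \eqref{eq:rho} equals $1$, and $4k(k+1)\leq24L^2\leq\frac23\omega^2$ for $k\leq2L$. By \eqref{eq:hhigh}, $|a_k|^2\leq4|h_k|^2\leq7/\omega^2$. Hence $\rho_L(\omega)\leq\frac\omega L\sqrt{7(L+1)/(2L+1)}\leq3\omega/L$.
\end{proof}

\subsection{Main result}

\begin{theo}\label{th:converse}
Consider system \eqref{eq:loop} with LMI \eqref{eq:LMI}, or system \eqref{eq:string} with LMI \eqref{eq:LMIstring}. The following statements are equivalent.
\begin{itemize}
\item[(i)] The system is exponentially stable.
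\item[(ii)] $\Delta$ has no zero in $\overline{\mathbb C}_+$.
\item[(iii)] The LMI is feasible at some order.
\item[(iv)] $\Delta$ has no imaginary zero, and the LMI is feasible at every order $N\geq N^*$, where $N^*$ is given by \eqref{eq:Nstar}.
\end{itemize}
In (iv), one may take $S=I$ and $R=\kappa I$ in the coordinates where $\|\bD\|\leq\theta$.
\end{theo}

\begin{remark}
The number $N^*$ can be computed without knowing whether the system is stable. If $\Delta$ has no imaginary zero, infeasibility of the single LMI of order $N^*$ is thus a proof of instability. The proof also shows that $\beta$ and $\ell$ may be replaced by upper bounds.
\end{remark}

\begin{remark}
Let the data range over a compact set on which $\|\bD\|\leq\theta$, and suppose that $\Delta$ has no zero with $\Re s>-\mu$, where $\mu>0$ is small. By the Weierstrass preparation theorem, $\Delta$ is locally the product of a nonvanishing function and a monic polynomial in $s$ whose roots are zeros of $\Delta$. Compactness and \eqref{eq:high} then give $\M\leq C\mu^{-r}$, with $C$ and $r$ fixed. So $N_{\min}=O(\ln(1/\mu)/\ln\ln(1/\mu))$ uniformly on the set, whatever the multiplicities of the zeros.
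\end{remark}

\subsection{Proof of Theorem \ref{th:converse}}

By Proposition~\ref{prop:reduction}, it is enough to treat \eqref{eq:loop}. The implication (iv)$\Rightarrow$(iii) is trivial.

\subsubsection{From (iii) to (i)}
This is the argument of \cite{BSGB}. Let $\V=\int_0^1\chi^\top(S+xR)\chi\,dx$. Along the solutions of \eqref{eq:loop}, for almost every $t$,
\begin{equation}\label{eq:Vdot}
\dot\V=p^\top(S+R)p-q^\top Sq-\int_0^1\chi^\top R\chi=-w-\int_0^1(\chi-\phi)^\top R(\chi-\phi).
\end{equation}
The functional $V_N=Y_N^\top P_NY_N+\V$ is equivalent to $|Y|^2+\|\chi\|^2$. By \eqref{eq:LMI} and \eqref{eq:Vdot}, $\dot V_N\leq-\eps V_N$ for some $\eps>0$.

\subsubsection{From (i) to (ii)}
If $\Delta(s)=0$, a null vector $(Y^0,p^0)$ of the matrix in \eqref{eq:Pi} gives the complex solution $Y=e^{st}Y^0$, $\chi=e^{s(t+x-1)}p^0$. It must decay, so $\Re s<0$.

\subsubsection{A sufficient frequency condition}
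Assume (ii), and let $S=I$, $R=\kappa I$ and $1\leq L\leq N/2$. We claim that the LMI of order $N$ is feasible if
\begin{equation}\label{eq:gain}
\|\bC\F(j\omega)\|\,\rho_L(\omega)\leq\kappa/2\qquad\text{for all }\omega\in\R .
\end{equation}
Take a trajectory of \eqref{eq:projected} on $[0,T]$ starting from zero, and continue it with $q=0$. For large $\Re s$, \eqref{eq:closed} and Lemma~\ref{lem:defect} show that the Laplace transforms satisfy
\[
\hat Y(s)=\sum_{k=L}^{2L}r_k(s)\F(s)\hat\Chi_k(s).
\]
By (ii) and \eqref{eq:high}, the functions $r_k\F$ are analytic and bounded on $\overline{\mathbb C}_+$. They therefore define a causal operator, whose $L^2$ gain on $[0,T]$ is at most its peak gain on the imaginary axis. Consequently,
\[
\int_0^T|\bC Y|^2\leq\frac{\kappa^2}4\int_0^T\|\phi\|^2,\qquad \int_0^T|Y|^2\leq C\int_0^T\|\phi\|^2,
\]
with $C$ independent of the trajectory and of $T$. Then \eqref{eq:pointwise} gives $\int_0^Tw\geq\int_0^T(\kappa^2|q|^2+\frac\kappa2\|\phi\|^2)$. So \eqref{eq:hard} holds for a small $\eps$, and Lemma~\ref{lem:storage} proves the claim.

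\subsubsection{From (ii) to (iv)}
It remains to check \eqref{eq:gain} for $L=N^*/2$, which satisfies $L\geq12\beta$. If $|\omega|\geq2\beta$, then $\|\bC\F(j\omega)\|\leq2\kappa\beta/|\omega|$ by \eqref{eq:high}. By \eqref{eq:rho}, the left-hand side of \eqref{eq:gain} is at most $6\kappa\beta/L\leq\kappa/2$.

If $|\omega|\leq2\beta$, it is at most $\frac12\M\,(e\beta/(2L))^L$. So it suffices to show that $L\ln(2L/(e\beta))\geq\ell$. Put $y=e+\ell/\beta$. Then
\[
\frac L\beta\geq12+\frac{2(y-e)}{\ln y}\geq\frac{2y}{\ln y}\geq2\sqrt y .
\]
Hence $\ln(2L/(e\beta))\geq\frac12\ln y$. Since $L\geq2\ell/\ln y$, the proof is complete. \hfill$\square$

\section{Sharp Analysis Near the Stability Boundary}

The order $N^*$ contains generous numerical factors. We now remove them near the stability boundary, where the order is unbounded. A \emph{harmonic at frequency $\omega$} is a complex vector $\xi$ that satisfies \eqref{eq:projected} with $\dot Y_N$ replaced by $j\omega Y_N$.

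\subsection{Preliminaries}

The next lemma is the source of all our lower bounds.

\begin{lemma}\label{lem:obstruction}
Let $\omega>0$, $|\zeta|\leq1$ and $\Pi(j\omega,\zeta)=0$. Suppose that
\[
\text{(a)}\ \ \omega\geq3(N+1)\qquad\text{or}\qquad\text{(b)}\ \ |\zeta-e^{-j\omega}|\leq\frac{e^{-2\omega}E_{N+1}(\omega)}{8(N+1)} .
\]
Then \eqref{eq:LMI} has no solution with $S,R\succ0$, even if $P_N$ is only required to be symmetric.
\end{lemma}

\begin{proof}
Let $(Y,p)\neq0$ be a null vector of the matrix in \eqref{eq:Pi} at $(j\omega,\zeta)$. Put $q=\zeta p$ and $\Chi_k=(a_k+(\zeta-z)h_k)p$. By Lemma~\ref{lem:response} this is a harmonic, and it is nonzero because $Y=0$ and $q=0$ would give $p=0$. On a harmonic $\Re(Y_N^*P_N\dot Y_N)=0$, so \eqref{eq:LMI} would imply $w>0$. However,
\[
w=(|\zeta|^2-1)\,p^*Sp+(\Sigma-1)\,p^*Rp,\qquad\Sigma=\sum_{k=0}^N(2k+1)|a_k+(\zeta-z)h_k|^2 .
\]
It is thus enough to prove that $\Sigma\leq1$.

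In case (a), \eqref{eq:response} gives $|a_k+(\zeta-z)h_k|\leq2|h_k|$. Then \eqref{eq:hhigh} gives $\Sigma\leq4\sqrt3\,(N+1)^2/\omega^2<1$.

In case (b), \eqref{eq:expand} gives $\Sigma\leq1-\tau_N^2+2|\nu_N||\zeta-z|+M_N^2|\zeta-z|^2$. By \eqref{eq:estimates} and $E_{N+1}/E_N\leq e^{2\omega}$, each of the last two terms is at most $e^{-\omega}E_{N+1}/(4\omega)\leq\tau_N^2/2$.
\end{proof}

In the other direction, positivity of $w$ on harmonics does not by itself provide a \emph{positive} matrix $P_N$. The following integral condition does.

\begin{lemma}\label{lem:soft}
Let \eqref{eq:loop} be exponentially stable, and let $S=I$ and $R=\kappa I$. Suppose that there are $\eps>0$ and a function $\gamma>0$ such that, for almost every $\omega$, all harmonics at frequency $\omega$ satisfy
\[
w\geq2\eps|\xi|^2\quad\text{and}\quad|Y|^2\leq\gamma(\omega)\,w,\qquad\text{with}\quad
\Gamma:=\frac1{2\pi}\int_\R\gamma\leq\frac{\kappa}{8(1+2\|\bC\|^2/\kappa)} .
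\]
Then the LMI of order $N$ is feasible.
\end{lemma}

\begin{proof}
We may assume that $\eps\leq\kappa^2/2$. Put $w_\eps=w-\eps|\xi|^2$, so that $w\leq2w_\eps$ on these harmonics. For a trajectory of \eqref{eq:projected} starting from zero, let $J(t)=\int_0^tw_\eps$.

Fix $t>0$ and define a trajectory $\tilde\xi$ of \eqref{eq:projected} on $\R$ as follows. It vanishes before time $0$ and equals $\xi$ on $[0,t]$. After time $t$, it is the projection of the solution of \eqref{eq:loop} that starts from $Y(t)$ and $\chi=\phi(t)$. By stability, $\tilde\xi$ and the derivative of its state are square integrable. Its Fourier transform is therefore a harmonic at almost every frequency. Integrating \eqref{eq:Vdot} gives
\[
\int_t^\infty w_\eps(\tilde\xi)\leq\int_0^1(1+\kappa x)|\phi(x,t)|^2dx\leq2\|\phi(t)\|^2 .
\]
Fourier inversion, the Cauchy--Schwarz inequality and Plancherel's theorem now yield
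\[
|Y(t)|^2\leq2\Gamma\int_\R w_\eps(\tilde\xi)\leq2\Gamma\big(J(t)+2\|\phi(t)\|^2\big).
\]
We combine this lower bound on $J(t)$ with \eqref{eq:pointwise}:
\[
\dot J+\frac\kappa4J\geq(\kappa^2-\eps)|q|^2+\Big(\frac\kappa2-\eps\Big)\|\phi\|^2+\Big(\frac\kappa{8\Gamma}-\frac{2\|\bC\|^2}\kappa-\eps\Big)|Y|^2\geq0 .
\]
Since $J(0)=0$, it follows that $J\geq0$. This is \eqref{eq:hard}, and Lemma~\ref{lem:storage} applies.
\end{proof}

\subsection{Main result}

Data $(\bA,\bB,\bC,\bD)$ form a \emph{simple oscillatory point} if the only zeros of $\Delta$ in $\overline{\mathbb C}_+$ are two simple zeros $\pm j\omega_*$, with $\omega_*>0$. The point is \emph{regular} if, in addition,
\begin{equation}\label{eq:transversal}
\Im\frac{z\,\partial_z\Pi(s,z)}{\Delta'(s)}\neq0\qquad\text{at }s=j\omega_* .
\end{equation}
This means that the zeros cross the axis with nonzero speed when the travel time is varied. For the string, this amounts to varying $c$ with $cc_0$ fixed.

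For nearby data, the two zeros become $-\mu\pm j\varpi$. By \eqref{eq:high} and Rouch\'e's theorem, no other zero enters $\overline{\mathbb C}_+$, so the system is stable exactly when $\mu>0$. For the string, $\mu$ and $\varpi$ are the physical decay rate and frequency divided by $c$.

\begin{theo}\label{th:sharp}
Every simple oscillatory point has a neighbourhood and a constant $C_0$ such that the following holds for all data in the neighbourhood with $\mu>0$ and all $N\geq1$.
\begin{itemize}
\item[(a)] If $\mu\geq C_0NE_N(\varpi)$, the LMI of order $N$ is feasible.
\item[(b)] If the point is regular and $\mu\leq E_{N+1}(\varpi)/(C_0N)$, it is infeasible.
\end{itemize}
Let $N_\mu$ be the least integer $k\geq0$ such that $E_k(\varpi)\leq\mu$. Near a regular point, and for all small enough $\mu>0$,
\begin{equation}\label{eq:window}
N_\mu-2\leq N_{\min}\leq N_\mu+1 .
\end{equation}
In particular, $N_{\min}\sim\dfrac{\ln(1/\mu)}{2\ln\ln(1/\mu)}$ as $\mu\to0$.
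\end{theo}

\begin{remark}
Statement (b) does not use the sign of $P_N$. Near a regular point, weakening the constraint $P_N\succ0$ can therefore save at most three orders.
\end{remark}

\begin{remark}
The situation is different when the only zero in $\overline{\mathbb C}_+$ is a simple zero at the origin. It remains real under perturbation, so $\|\bC\F(j\omega)\|\leq C/|\omega|$ uniformly for nearby stable data. By \eqref{eq:rho} and \eqref{eq:gain}, one fixed order then certifies all of them.
\end{remark}

\subsection{Proof of Theorem \ref{th:sharp}}

We choose coordinates and a neighbourhood in which $\|\bD\|\leq\theta<1$, $|\mu|\leq1$ and $|\varpi-\omega_*|\leq\omega_*/2$. The letter $C$ denotes positive constants that depend on the neighbourhood, but not on $N$, $\omega$, $C_0$ or the particular data.

For (a), we verify the hypotheses of Lemma~\ref{lem:soft}. Enlarging $C_0$ makes (a) void for any given finite set of orders, so $N$ may be assumed large. By conjugation, it suffices to consider $\omega>0$. Put $d=|\mu+j(\omega-\varpi)|$. The simplicity of the zero and \eqref{eq:high} give $\|\F(j\omega)\|\leq C/d$. By \eqref{eq:closed}, every harmonic thus satisfies
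\begin{equation}\label{eq:Yd}
|Y|\leq C|\delta|/d .
\end{equation}

\subsubsection{Frequencies with $|\omega-\varpi|\geq1/N$}
Let $L=\lfloor N/2\rfloor$. If $\omega\geq2\varpi$, then $d\geq\omega/2$ and $\rho_L(\omega)\leq3\omega/L$. If $\omega\leq2\varpi$, then $d\geq1/N$ and $\rho_L(\omega)\leq(C/L)^L$. In both cases $\rho_L(\omega)/d\leq C/N$, so $|Y|\leq C\|\phi\|/N$.

For large $N$, \eqref{eq:pointwise} then gives $w\geq\frac{\kappa^2}2(|q|^2+\|\phi\|^2)$. Using also $j\omega Y=\bA Y+\bB q$, we obtain
\begin{equation}\label{eq:far}
|\xi|^2\leq Cw,\qquad|Y|^2\leq\frac{C}{N^2+\omega^2}\,w .
\end{equation}

\subsubsection{Frequencies with $|\omega-\varpi|\leq1/N$}
Here $\mu\leq d\leq2$, so \eqref{eq:closed} and \eqref{eq:Yd} give $|p|+|q|\leq C|\delta|/\mu$. Put $E=E_N(\varpi)$. The ratio $E_N(\omega)/E=(\omega/\varpi)^{2N+1}$ lies between two positive constants. By \eqref{eq:estimates},
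\[
M_N^2\geq\frac1{CE},\qquad|\nu_N|\leq CN,\qquad\tau_N^2\leq CE .
\]
Now $w=|q|^2-|p|^2+\kappa(\|\phi\|^2-|p|^2)$, and $|q|^2-|p|^2\geq-2|p||\delta|$ because $q=zp+\delta$ with $|z|=1$. Hence \eqref{eq:expand} yields
\[
w\geq\kappa M_N^2|\delta|^2-2(1+|\nu_N|)|p||\delta|-\tau_N^2|p|^2\geq\frac{|\delta|^2}{E}\Big(\frac1C-\frac{CNE}\mu-\frac{CE^2}{\mu^2}\Big).
\]
If $\mu\geq C_0NE$ with $C_0$ large, the last factor is at least $1/(2C)$. With \eqref{eq:Yd}, this gives
\begin{equation}\label{eq:near}
|Y|^2\leq\frac{CE}{d^2}\,w .
\end{equation}
For fixed data and fixed $N$, \eqref{eq:response} also bounds $|\xi|$ by a constant multiple of $|\delta|$ on this interval. So $w\geq2\eps|\xi|^2$ there, for some $\eps>0$.

\subsubsection{Proof of (a)}
Define $\gamma$ by \eqref{eq:far} and \eqref{eq:near}. Since $\int_\R d^{-2}\,d\omega=\pi/\mu$, we get $\Gamma\leq C/N+CE/\mu\leq C/N$. Lemma~\ref{lem:soft} applies for large $N$.

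\subsubsection{Proof of (b)}
Consider the map $(\omega,\eta)\mapsto\Pi(j\omega,e^{-j(\omega+\eta)})$ from $\R^2$ to $\mathbb C$. For the reference data, it vanishes at $(\omega_*,0)$, and its partial derivatives there are $j\Delta'$ and $-jz\partial_z\Pi$. By \eqref{eq:transversal}, they are linearly independent over $\R$. For nearby data, its value at $(\varpi,0)$ is $\Delta(j\varpi)=O(\mu)$. The inverse function theorem with parameters therefore provides a zero $(\omega,\eta)$ with $|\omega-\varpi|+|\eta|\leq C\mu$.

Suppose that $\mu\leq E_{N+1}(\varpi)/(C_0N)$. The numbers $E_{N+1}(\varpi)$ are bounded uniformly in $N$, so $N|\omega-\varpi|\leq C/C_0$. For large $C_0$ this gives $E_{N+1}(\omega)\geq\frac12E_{N+1}(\varpi)$, and then $|\eta|\leq CE_{N+1}(\omega)/(C_0N)$. For large $C_0$, Lemma~\ref{lem:obstruction}(b) thus applies with $\zeta=e^{-j(\omega+\eta)}$.

\subsubsection{Conclusion}
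The integer $N_\mu$ tends to infinity as $\mu\to0$, and $E_{N+1}(\varpi)\leq CE_N(\varpi)/N^2$ by \eqref{eq:E}. Let $\mu$ be small. For $N=N_\mu+1$, we have $C_0NE_N\leq E_{N-1}\leq\mu$, so the LMI is feasible. For $N=N_\mu-3$, we have $\mu<E_{N+2}\leq E_{N+1}/(C_0N)$, so it is infeasible, as are all lower orders. This proves \eqref{eq:window}. The asymptotic formula follows from $\ln E_k(\varpi)=-2k\ln k+O(k)$. \hfill$\square$

\section{Examples}

\subsection{Retarded and neutral delay systems}

The neutral system $\frac d{dt}\big(x(t)-Dx(t-h)\big)=A_0x(t)+A_1x(t-h)$, with $D$ Schur stable, has the form \eqref{eq:loop} after rescaling time. The state is $Y=x(t)-Dx(t-h)$, and the data are $(hA_0,\,h(A_0D+A_1),\,I,\,D)$. Theorems~\ref{th:converse} and~\ref{th:sharp} therefore apply to it.

The retarded system $\dot x(t)=Ax(t)+BCx(t-h)$ of \cite{BSG} has the data $(hA,hB,C,0)$, and one may take $\kappa=1$. The LMI of \cite{BSG} with $N+1$ polynomials is \eqref{eq:LMI}, up to scaling and with a weaker positivity condition on $P_N$. For a stable system, it is thus feasible as soon as $N\geq N^*$, with $\beta=h(\|A\|+\|B\|\|C\|)$. The lower bounds of Section~IV hold for it as well.

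\subsection{A family of strings for which $N^*$ is optimal}

Let $k\geq1$ be an integer and let $0<\eta\leq1$. Put $\omega_1=2k\pi+\pi/2-\eta$ and $\omega_0=\sqrt{\omega_1(\omega_1-1/2)}$. Consider \eqref{eq:string} with
\begin{equation}\label{eq:family}
c=c_0=1,\qquad A=\begin{bmatrix}0&\omega_0\\-\omega_0&0\end{bmatrix},\qquad B=\begin{bmatrix}0\\1\end{bmatrix},\qquad K=\begin{bmatrix}0&-\frac12\end{bmatrix}.
\end{equation}
Here $\alpha=0$, and we take $\theta=1/2$.

\begin{theo}\label{th:optimal}
System \eqref{eq:family} is exponentially stable, with $|\beta-2k\pi|\leq4$ and $0\leq\ell-\ln(1/\eta)\leq3$. There is a constant $C$, independent of $k$ and $\eta$, such that
\[
N^*/C\leq N_{\min}\leq N^* .
\]
\end{theo}

Since $(\beta,\ell)$ comes within a bounded distance of every point of the positive quadrant, formula \eqref{eq:Nstar} is optimal in its two arguments jointly.

\begin{proof}
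We have $\Pi(s,z)=s^2+\omega_0^2+sz/2$ and $\mathcal T=-z/f$, where $f(s)=2\Delta(s)/s=2(s+\omega_0^2/s)+e^{-s}$. Note that $\omega_1-\omega_0^2/\omega_1=1/2$ and $\omega_1-1/2\leq\omega_0\leq\omega_1$.

\emph{Stability.} Clearly $\Delta(0)\neq0$. Suppose that $f(s)=0$ with $\Re s\geq0$ and $\Im s\geq0$. Then $|s+\omega_0^2/s|\leq1/2$. This implies $|s|\leq\omega_1$. Since $|s+j\omega_0|\geq|s|$, it also implies $|s-j\omega_0|\leq1/2$. Hence $\Im s\in[\omega_1-1,\omega_1]$, where the cosine is positive. So $\Re f(s)\geq e^{-\Re s}\cos(\Im s)>0$, a contradiction. Theorem~\ref{th:converse} gives stability and $N_{\min}\leq N^*$.

\emph{Values of $\beta$ and $\ell$.} On $[\omega_1-3/2,\,\omega_1+\eta/2]$ we have $\Re f(j\omega)=\cos\omega\geq\sin(\eta/2)\geq\eta/3$. For the other $\omega>0$, we have $|f(j\omega)|\geq2|\omega-\omega_0^2/\omega|-1\geq\eta$. Moreover $|f(j\omega_1)|=|1-e^{j\eta}|\leq\eta$. Thus $1/\eta\leq\sup_\omega|\mathcal T(j\omega)|\leq3/\eta$. By \eqref{eq:stringconst}, $\beta=\omega_0+2$ and $\M/\kappa=\sqrt5\sup_\omega|\mathcal T(j\omega)|$, which gives the stated bounds.

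\emph{Lower bound.} We have $\Pi(j\omega_1,-j)=0$ and $|-j-e^{-j\omega_1}|\leq\eta$. Let $N'=N_{\min}+1$. Lemma~\ref{lem:obstruction} and the inequality $(2N')!/N'!\leq(2N')^{N'}$ give
\[
\omega_1<3N',\qquad\eta>\frac{e^{-2\omega_1}E_{N'}(\omega_1)}{8N'}\geq\frac{e^{-2\omega_1}}{8N'(2N'+1)}\Big(\frac{\omega_1}{2N'}\Big)^{2N'}.
\]
Since $\beta\leq2\omega_1$, it follows that $\beta\leq6N'$ and $\ell\leq CN'\ln(e+N'/\beta)$. If $N'\leq\ell$, the second inequality gives $\ell/\ln(e+\ell/\beta)\leq CN'$. If $N'>\ell$, this bound is obvious. Hence $N^*\leq CN'$ for a larger universal $C$. Finally $N'>\omega_1/3>2$, so $N'\leq2N_{\min}$.
\end{proof}

For $\eta=0$, the stability argument shows that $\pm j\omega_1$ are the only zeros in $\overline{\mathbb C}_+$. At $s=j\omega_1$ we have $z\partial_z\Pi=\omega_1/2$ and $\Delta'=-\omega_1/2+j(2\omega_1-1/2)$. This point is therefore regular, and \eqref{eq:window} gives the least order for \eqref{eq:family} as $\eta\to0$ with $k$ fixed.

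\section{Conclusion}

The Legendre hierarchy of \cite{BSGB} characterizes the exponential stability of an ODE coupled with a damped string, and more generally of the loops \eqref{eq:loop}. In the worst case, its cost is $\beta+\ell/\ln(e+\ell/\beta)$ up to a universal factor, for bandwidths bounded away from zero. Near a regular oscillatory point, the least order is within two units of the degree at which the Pad\'e error falls below the decay rate. We have not optimized the constants in \eqref{eq:Nstar}, and we do not determine which of the four values in \eqref{eq:window} occurs. Loops with several incommensurate travel times are not covered.

\appendix[Proof of Lemma \ref{lem:response}]

\emph{The solution.} The equations are triangular, so their solution is unique. They state that $\Lambda(f)=\int_0^1f\phi$ satisfies $s\Lambda(f)+\Lambda(f')=f(1)p-f(0)q$ for every polynomial $f$ of degree at most $N$. Therefore
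\[
\Lambda(f)=\sum_{l\geq0}(-1)^ls^{-l-1}\big(f^{(l)}(1)p-f^{(l)}(0)q\big).
\]
Since $\Le_k^{(l)}(1)=(-1)^{k+l}\Le_k^{(l)}(0)=\frac{(k+l)!}{l!(k-l)!}$, this is the second expression in \eqref{eq:response}. For $(p,q)=(1,z)$, an integration by parts shows that $\Lambda(f)=\int_0^1e^{s(x-1)}f$ is also a solution. Hence $a_k=(-1)^kh_k(-s)+zh_k(s)$, which gives the first expression.

\emph{Identity \eqref{eq:wronskian}.} From $\Le_{k+1}'-\Le_{k-1}'=2(2k+1)\Le_k$ we get $s(\Chi_{k+1}-\Chi_{k-1})=-2(2k+1)\Chi_k$, and the same recurrence for $a_k$. So $a_k\Chi_{k-1}-a_{k-1}\Chi_k$ only changes sign when $k$ increases by one. For $k=1$ it equals $(a_1h_0-a_0h_1)\delta=-2\delta/s^2$, because $sa_0=1-z$, $sa_1=1+z-2a_0$, $sh_0=-1$ and $sh_1=1-2h_0$.

\emph{Bounds on $h_k$.} Let $s=j\omega$ with $\omega>0$. Parseval's identity $\sum_{k\geq0}(2k+1)|a_k|^2=1$ and \eqref{eq:response} give \eqref{eq:expand}. The number $2|h_k|$ is the modulus of the spherical Hankel function of order $k$ at $\omega/2$. The classical formula for this modulus \cite[\S10.49(iv)]{DLMF} reads
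\begin{equation}\label{eq:modulus}
|h_k(j\omega)|^2=\sum_{l=0}^k\binom{2l}{l}\frac{(k+l)!}{(k-l)!}\,\omega^{-2l-2}.
\end{equation}
In particular, $|h_k|$ increases with $k$. Also $\frac{(k+l)!}{(k-l)!}=\prod_{i=1}^l(k+i)(k+1-i)\leq(k(k+1))^l$, so
\[
\omega^2|h_k|^2\leq\big(1-4k(k+1)/\omega^2\big)^{-1/2}\qquad\text{when }4k(k+1)<\omega^2 .
\]
This proves \eqref{eq:hhigh}.

Let $b_k=(2k)!/(k!\,\omega^{k+1})$, so that $(2k+1)\,\omega\,b_k^2E_k=1$. The last term of \eqref{eq:modulus} is $b_k^2$. In the definition of $h_k$, the term of index $l=k-i$ has modulus $b_k\frac{\omega^i}{i!}\prod_{r=0}^{i-1}\frac{k-r}{2k-r}\leq b_k\frac{(\omega/2)^i}{i!}$. Hence
\begin{equation}\label{eq:hb}
b_k\leq|h_k|\leq e^{\omega/2}b_k .
\end{equation}
Since $(2N+1)|h_N|^2\leq M_N^2\leq(N+1)^2|h_N|^2$, the bounds on $M_N$ follow.

\emph{Bound on $\nu_N$.} Integrating by parts $k$ times gives $a_k=\frac{s^k}{k!}\int_0^1x^k(1-x)^ke^{s(x-1)}dx$. Thus $|a_k|\leq k!\,\omega^k/(2k+1)!=1/((2k+1)\omega b_k)$. By \eqref{eq:hb}, each of the $N+1$ terms of $\nu_N$ has modulus at most $e^{\omega/2}/\omega$.

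\emph{Bounds on $\tau_N$.} The number $\tau_N$ is the $L^2$ distance from $e^{j\omega(x-1)}$ to the polynomials of degree at most $N$. Let $k=N+1$, and interpolate this function at the zeros of $\Le_k$. By the Hermite--Genocchi formula, the error is at most $\omega^k/k!$ times the modulus of the monic polynomial $\Le_k/\binom{2k}k$. Therefore
\[
\tau_N^2\leq\frac{\omega^{2k}(k!)^2}{((2k)!)^2(2k+1)}=\frac{E_{N+1}}\omega .
\]
For the lower bound, apply \eqref{eq:wronskian} at order $N+2$, with $(p,q)=(0,1)$ and $k=N+2$. The Cauchy--Schwarz inequality and the monotonicity of $|h_k|$ give $2\leq\omega^4|h_{N+2}|^2(|a_{N+1}|^2+|a_{N+2}|^2)$. Using \eqref{eq:hb} and $b_{N+2}=2(2N+3)b_{N+1}/\omega$, we conclude that
\[
\tau_N^2\geq\frac{2(2N+3)e^{-\omega}}{\omega^4b_{N+2}^2}=\frac{e^{-\omega}E_{N+1}}{2\omega}.
\]
This completes the proof of \eqref{eq:estimates}. \hfill$\square$

\end{document}
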